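\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FM}{\mathbf{M}}
\newcommand{\FN}{\mathbf{N}}
\newcommand{\FP}{\mathbf{P}}
\newcommand{\FI}{\mathbf{I}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\vth}{\vartheta}
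\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}

\begin{document}

\title[Weakly collisional Vlasov-Poisson-Boltzmann system]{The Vlasov-Poisson-Boltzmann System in the Whole Space: Global Regularity Uniformly in the Collision Frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-species Vlasov-Poisson-Boltzmann system in $\R^3$ with unscreened Coulomb force and collision frequency $\nu\in(0,1]$, for cutoff Maxwell molecules and soft potentials with $-1/5\le\ga\le0$. Smooth data with a Gaussian upper bound and small free energy generate global smooth solutions, which stay close to the Maxwellian in every $L^q$, $2\le q<\infty$, and relax to it. The smallness condition is independent of $\nu$ and involves no derivatives. Thus global regularity and relaxation are subject to no threshold that shrinks in the collisionless limit. The proof does not use Landau damping. It rests on compensated integrability and on an iteration over level sets.
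\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Problem}

Electrons moving against a fixed uniform background of ions are described by the Vlasov-Poisson-Boltzmann (VPB) system
\begin{equation}\label{vpb}
\begin{gathered}
\CT f:=\pa_tf+\xi\cdot\na_xf+E\cdot\na_\xi f=\nu Q(f,f),\qquad f|_{t=0}=f_0,\\
E=\na_x\phi,\qquad \Delta_x\phi=\rho_f-1,\qquad \rho_f=\int_{\R^3}f\,d\xi .
\end{gathered}
\end{equation}
Here $f=f(t,x,\xi)\ge0$ with $x,\xi\in\R^3$, and the constant $\nu\in(0,1]$ is the collision frequency in units of the plasma frequency. The collision operator is $Q(f,g)=Q^+(f,g)-gR_f$, where
\[
Q^+(f,g)=\iint_{\R^3\times\mathbb S^2}|\xi-\xi_*|^\ga B(\theta)f(\xi_*')g(\xi')\,d\sigma d\xi_*,\qquad R_f=|\cdot|^\ga*_\xi f,
\]
\[
\xi'=\frac{\xi+\xi_*}2+\frac{|\xi-\xi_*|}2\sigma,\qquad \xi_*'=\xi+\xi_*-\xi',\qquad \cos\theta=\frac{\xi-\xi_*}{|\xi-\xi_*|}\cdot\sigma .
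\]
In these variables Grad's cutoff assumption says that $B\ge0$ is bounded. After the usual symmetrization and normalization, $B$ is supported in $0\le\theta\le\pi/2$ and $\int B\,d\sigma=1$.

For fixed $\nu$, the stability of $\FM=(2\pi)^{-3/2}e^{-|\xi|^2/2}$ is well understood. Guo \cite{Guo} proved it for hard spheres on the torus; see \cite{YZ,DS} for the whole space. Duan, Yang and Zhao \cite{DYZ1,DYZ2} treated $-2\le\ga\le1$, and Xiao, Xiong and Zhao \cite{XXZ} all cutoff soft potentials. Jiang, Wang and Xiong \cite{JWX} allowed data of large amplitude and small relative entropy, in the spirit of \cite{DHWY}. These results concern a fixed collision frequency, and their smallness conditions depend on it.

Plasmas, however, are typically weakly collisional. On the torus, Chaturvedi, Luk and Nguyen \cite{CLN} proved stability for the Vlasov-Poisson-Landau system under Sobolev perturbations of size $\nu^{1/3}$; see \cite{Be,LLXZ} for other collision operators. Bedrossian, Zhao and Zi \cite{BZZ} obtained a size independent of $\nu$ for Gevrey perturbations. Slightly above $\nu^{1/3}$, plasma echoes cause norm inflation in Sobolev spaces \cite{ZZ,Luo}. In $\R^3$ the Coulomb force also supports long Langmuir waves, which are barely damped; see \cite{IPWW,LD} for the collisionless problem. This leaves a basic question. \emph{Does a small perturbation of fixed size, with no Gevrey regularity, remain smooth and relax to equilibrium however weak the collisions are?}

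\subsection{Main results}

Call $f_0\ge0$ \emph{regular} if all its derivatives, multiplied by any power of $\lag\xi\rag$, are bounded, if $\lag\xi\rag^k(f_0-\FM)\in L^2$ for all $k$, and if its field is in $L^2$. A solution is regular if these bounds hold locally uniformly in time. The free energy is
\[
\CH(f)=\iint\Big(f\log\frac f\FM-f+\FM\Big)dxd\xi+\frac12\int|E|^2dx,\qquad \CH_0=\CH(f_0).
\]

\begin{theorem}\label{thm}
Let $-1/5\le\ga\le0$, $A\ge1$ and $0<\vth\le1/8$. There is $\eps_0>0$, depending only on $\ga,B,A,\vth$, with the following property. If $f_0$ is regular and
\begin{equation}\label{data}
0\le f_0\le Ae^{-\vth|\xi|^2},\qquad \CH_0\le\eps_0,
\end{equation}
then for every $\nu\in(0,1]$ the problem \eqref{vpb} has a unique global regular solution. It satisfies
\begin{gather}
\sup_{t\ge0}\|f(t)-\FM\|_{L^q_{x,\xi}}\le C_q\CH_0^{1/(2q)}\qquad(2\le q<\infty),\label{thm1}\\
\nu\int_0^\infty\big(\|\rho_f-1\|_{L^2}^2+\|E\|_{L^6}^2\big)dt\le C\CH_0,\label{thm2}
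\end{gather}
with constants independent of $\nu$ and $f_0$. Moreover, $f(t)-\FM\to0$ in $L^q_{x,\xi}$ as $t\to\infty$, for $2<q<\infty$.
\end{theorem}

\begin{remark}
The derivatives of $f_0$ may be arbitrarily large, and so may its amplitude $A$. No spatial weight or $L^1$ condition is imposed. To our knowledge, no smallness condition independent of $\nu$ was previously known to give global smooth solutions near $\FM$ in $\R^3$ with the unscreened force, for any Boltzmann or Landau operator and in any regularity class.
\end{remark}

\begin{remark}
The relaxation in \eqref{thm2} takes place on the collisional time scale. We claim neither Landau damping nor bounds uniform in $\nu$ on derivatives or on $\|f\|_{L^\infty}$. The range of $\ga$ is dictated by the exponents in Lemma \ref{lem.piece}. Softer potentials, hard potentials and the torus remain open.
\end{remark}

\subsection{Strategy of the proof}

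Set $u=2(\sqrt f-\sqrt\FM)$, so that $f=\FM+\FM^{1/2}u+u^2/4$. Let
\[
\FP u=\{a+b\cdot\xi+c(|\xi|^2-3)\}\FM^{1/2}
\]
be the orthogonal projection of $u$ onto the null space of the linearized collision operator. The part of $f$ that is far from equilibrium is described by
\[
G=(f-\FN)_+,\quad \FN=Ae^{-\vth|\xi|^2},\qquad f_\la=(f-\la)_+ .
\]
Put $\CZ(h)=\int hR_h\,d\xi$. With the norms of Section \ref{sec.not}, the dissipation functional is
\begin{equation}\label{defD}
\begin{split}
\CD(t)&=\|\{\FI-\FP\}u\|_{2,\ga}^2+\|a\|^2+\|(a,b,c)\|_\sharp^2+\CN(t),\\
\CN(t)&=\int\big(|u|_2^4+\CZ(G)\big)dx .
\end{split}
\end{equation}
On a time interval $[0,T]$, we measure a function $h\ge0$ by its mass and by the total number of collisions it undergoes:
\[
[h]=\sup_{t\le T}\iint h+\nu\int_0^T\!\!\iint hR_f .
\]
The a priori estimates concern the three quantities
\[
\CA=\nu\int_0^T\CD\,dt,\qquad \CM_k=\big[(\nu|\xi|)^kG\big],\qquad \CL_p=\sup_{\la=A,2A,4A,\dots}\la^p[f_\la].
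\]
The factor $\nu^k$ allows the field to accelerate particles to speeds of order $1/\nu$ between collisions. The proof has two parts.
\begin{itemize}
\item For $k_0=10/3$ and $p_0=10^4$, the bound $\CA+\CM_{k_0}+\CL_{p_0}\le1$ improves itself, uniformly in $\nu$ and $T$.
\item For fixed $\nu$, this bound excludes blow-up in finite time.
\end{itemize}

\subsection{Difficulties and ideas}

The energy method of \cite{Guo,DYZ2} absorbs the term $E\cdot\na_\xi f$ in a dissipation of size $\nu$. The $L^\infty$ method of \cite{DHWY} needs the Jacobian of the characteristics over a collision time $1/\nu$. Neither is available here.

Our substitute is Serre's compensated integrability \cite{Se1,Se2}, which was applied to the density of the collisionless system in \cite{Se2,Wa}. It needs no derivative of the force. We apply it to each piece of $f$ with given dyadic amplitude and speed. It shows that particles of small total mass can collide often with each other only if the field keeps bringing them back together. This costs dissipation, because $\|E\|_{L^6}^2\lesssim\CD$. Such particles may also hide in regions where the thermal electrons are missing, so that they are not damped. A second application of the same inequality bounds the size of those regions.

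The second difficulty is that bounds in $L^q$, $q<\infty$, do not make $E$ Lipschitz. We close this gap by comparing two numbers. One generation of collisions multiplies the amplitude of $f$ by at most $2^{3/2}$, while it raises the measure of the corresponding level set to a power close to $3$. Since $2^{3/2}<3$, the solution is exponentially integrable. This leads to $\|\rho_f-1\|_{L^q}\lesssim q$, the growth that appears in Miot's uniqueness criterion \cite{Mi}, and an Osgood argument then bounds $f$. Here we control most trajectories with the maximal function, following Crippa and De Lellis \cite{CD}. The counting argument is a version for sets of the kinetic Strichartz estimates \cite{CP}.

Among the other tools, the square root fluctuation is used as in \cite{GSR}, the macroscopic estimate follows \cite{Ka,DS}, and the comparison with a Gaussian is in the spirit of \cite{GPV}.

Section \ref{sec2} collects preliminary facts. Section \ref{sec3} contains the estimates from compensated integrability, which are applied to the pieces of $G$ in Section \ref{sec4}. The uniform bounds are closed in Section \ref{sec5}, and Theorem \ref{thm} is proved in Section \ref{sec6}.

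\subsection{Notations}\label{sec.not}

Unmarked double integrals are over $(x,\xi)$, and $\rho_h=\int h\,d\xi$. We write $w_k=\lag\xi\rag^k$, $|\cdot|_q$ for the norm of $L^q_\xi$, and
\[
|h|_\star=|h|_2+|h|_4,\qquad |h|_{2,\ga}=|w_{\ga/2}h|_2 .
\]
Double bars denote the corresponding norms in $x$ or in $(x,\xi)$, with $\|\cdot\|=\|\cdot\|_2$. We put $\Lambda=(1-\Delta_x)^{-1}$ and $\|h\|_\sharp=\|\na_x\Lambda^{1/2}h\|$. The letters $C$ and $\ka$ denote large and small positive constants, and $X\lesssim Y$ means $X\le CY$. From Section \ref{sec23} to the end of Section \ref{sec5}, constants are independent of $\nu$, $T$ and $f_0$.

\section{Preliminaries}\label{sec2}

\subsection{The collision operator}

In this subsection all functions are nonnegative. The pre-post collisional change of variables gives $\int Q^+(f,g)\,d\xi=\int gR_f\,d\xi=\int fR_g\,d\xi$. For any angular kernel $B_1\ge0$ we have
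\begin{equation}\label{cv}
\begin{split}
\int|\xi-\xi_*|^\ga B_1f(\xi_*')\,d\sigma d\xi_*&=R_f\int B_1\cos^{-3-\ga}(\theta/2)\,d\sigma,\\
\int|\xi-\xi_*|^\ga B_1g(\xi')\,d\sigma d\xi_*&=R_g\int B_1\sin^{-3-\ga}(\theta/2)\,d\sigma .
\end{split}
\end{equation}
The first identity is the change of variables in the cancellation lemma \cite[Lemma 1]{ADVW}, and the second follows by $\sigma\to-\sigma$. The Cauchy-Schwarz inequality with the weights $\theta^{\mp3/2}$ then gives $Q^+(f,g)^2\lesssim R_{f^2}R_{g^2}$. Hence
\begin{equation}\label{Q1}
Q^+(f,1)\le2^{3/2}R_f,\qquad Q^+(f,g)\lesssim|f|_\star|g|_\star .
\end{equation}
Since $|\xi-\xi'|=|\xi'-\xi_*'|\sin(\theta/2)$, we have $\lag\xi\rag\le2\lag\xi'\rag+\sin(\theta/2)\lag\xi_*'\rag$. So for $k\ge3$,
\begin{equation}\label{Q2}
w_kQ^+(f,g)\lesssim\min\{R_f|w_kg|_\infty,|f|_\star|w_kg|_\star\}+\min\{R_g|w_kf|_\infty,|g|_\star|w_kf|_\star\}.
\end{equation}

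The kernel $|\xi|^\ga$ is positive definite, so $\CZ^{1/2}$ obeys the triangle inequality. Also
\begin{equation}\label{Rh}
R_h\lesssim|h|_\infty^\beta|h|_1^{1-\beta},\qquad \beta:=|\ga|/3\le1/15 .
\end{equation}
If $h$ is bounded by a fixed Gaussian and $s=\int w_\ga h\,d\xi$, then $s\lesssim1$, and H\"older's inequality and \eqref{Rh} give, for each $k$,
\begin{equation}\label{gauss}
|w_kh|_1\lesssim s^{9/10},\qquad \CZ(w_kh)\lesssim s^{5/3},\qquad R_{w_kh}\lesssim w_\ga .
\end{equation}

For $k>2$ we use the Povzner inequality
\begin{equation}\label{pov}
\int B\,(|\xi'|^k+|\xi_*'|^k)\,d\sigma\le(1-\ka)(|\xi|^k+|\xi_*|^k)+C|\xi|^{k/2}|\xi_*|^{k/2}.
\end{equation}
To check it, take $|\xi_*|\le|\xi|=1$. The left side is bounded, and as $\xi_*\to0$ it tends uniformly to $\int B\,(\cos^k\frac\theta2+\sin^k\frac\theta2)\,d\sigma<1$.

The entropy production at $(t,x)$ is at least
\[
\Sigma=\int|\xi-\xi_*|^\ga B\,\big(\sqrt{f'f_*'}-\sqrt{ff_*}\big)^2d\sigma d\xi_*d\xi .
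\]
The Dirichlet form of the linearized operator is bounded below by $\ka|\{\FI-\FP\}u|_{2,\ga}^2$; see \cite{Guo-s}. This remains true when $|\xi-\xi_*|^\ga$ is truncated at a large height, because the part removed is at most $o(1)|\{\FI-\FP\}u|_{2,\ga}^2$. Truncate the kernel in $\Sigma$ and insert $\sqrt f=\sqrt\FM+u/2$. The triangle inequality gives
\begin{equation}\label{coer}
|\{\FI-\FP\}u|_{2,\ga}\lesssim\Sigma^{1/2}+|u|_2^2 .
\end{equation}

\subsection{Local solutions}

\begin{lemma}\label{lem.loc}
A regular datum with $\CH_0<\infty$ has a unique maximal regular solution, defined on some $[0,T_*)$, and
\begin{equation}\label{H}
\CH(f(t))+\nu\int_0^t\!\!\int\Sigma\,dxds\le\CH_0 .
\end{equation}
If $T_*<\infty$, then $\|w_4f(t)\|_\infty$ is unbounded on $[0,T_*)$.
\end{lemma}

\begin{proof}
The argument is standard, and we indicate the estimates. Solve the transport equation for $f^{n+1}$ with field $E^n$ and source $\nu Q(f^n,f^n)$. Each iterate obeys the continuity equation. Its field therefore satisfies $\pa_tE=-\na\Delta^{-1}\na\cdot j$, with $j=\int\xi f\,d\xi$, and stays in $L^2$. Derivatives act on $Q$ by Leibniz' rule, \eqref{Q2} is a tame estimate in weighted sup norms, and
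\begin{gather*}
\|E\|_\infty\lesssim\|E\|+\|\rho_f-1\|_\infty,\\
\|\na E\|_\infty\lesssim\|E\|+(1+\|\rho_f\|_\infty)\log(e+\|\na\rho_f\|_\infty).
\end{gather*}
So the iterates are bounded in the regular class for a time depending only on $\|E_0\|$, $\|w_4(f_0-\FM)\|$ and $\|w_8f_0\|_{W^{1,\infty}}$. Differences contract in the norm $\|w_4\,\de f\|+\|\de E\|$, which also gives uniqueness. Nonnegativity follows by iterating in the gain term alone.

Let $h=f\log(f/\FM)-f+\FM$. The local H-theorem reads
\[
\pa_t\rho_h+\na_x\cdot\int\xi h\,d\xi+\nu\Sigma\le E\cdot j .
\]
Integrate against $e^{-\lag x\rag/R}$. Since $\int|\xi|h\,d\xi\le C\rho_h^{5/6}$, the flux term is at most $CR^{-1/2}(\int e^{-\lag x\rag/R}\rho_h)^{5/6}$, and it disappears as $R\to\infty$. Adding $\frac12\frac d{dt}\|E\|^2=-\int E\cdot j$ gives \eqref{H}. If $f_0$ has no Gaussian lower bound, apply this on short time intervals to $(1-\de)f_0+\de\FM$ and use Fatou's lemma.

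Suppose that $\|w_4f\|_\infty$ is bounded on a finite interval. Then so are $R_f$ and $E$, and \eqref{Q2} gives a linear Gronwall inequality for each $\|w_kf\|_\infty$. Next, $y=\|w_4\na_{x,\xi}f\|_\infty$ obeys $y'\le Cy\log(e+y)$. The remaining norms obey linear inequalities, so the solution continues.
\end{proof}

\subsection{Consequences of small free energy}\label{sec23}

From now on, $f$ is the solution with data \eqref{data}, $\eps_0$ is small, and $T<T_*$. Let $\bar u=\Lambda\FP u$. We have $u^2\le4(f\log\frac f\FM-f+\FM)$, and $\log\frac f\FM\ge2+\frac38|\xi|^2$ where $f>\FN$. Therefore \eqref{H} and $H^2_x\subset L^\infty_x$ give
\begin{equation}\label{basic}
\|u\|^2+\sup_x|\bar u|_2^2+\iint w_2G\lesssim\CH_0 .
\end{equation}
We also note the pointwise bound
\begin{equation}\label{fM}
|f-\FM|\le\min\{\FN,\FN^{1/2}|u|\}+G .
\end{equation}
Since $\rho_f-1=a+|u|_2^2/4$, definition \eqref{defD} yields
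\begin{equation}\label{ED}
\|\rho_f-1\|^2+\|E\|_6^2+\|u-\bar u\|_{2,\ga}^2+\|\na_x\bar u\|^2\lesssim\CD .
\end{equation}

Let $\FN_0=Ae^{-2\vth|\xi|^2}$. Where $f>\FN_0$, we have $\sqrt\FM\le\frac13\sqrt f$, and $|\bar u|\le\frac13\sqrt f$ by \eqref{basic}. Hence $f\le\min\{u^2,(u-\bar u)^2\}$ there. In particular $G\le u^2$. Setting $s_0=\int w_\ga f\one_{f>\FN_0}\,d\xi$, we obtain
\begin{equation}\label{s0}
\int s_0\,dx\lesssim\min\{\CD,\CH_0\},\qquad \int|E|s_0^{5/6}dx\lesssim\CD,\qquad \iint GR_f\lesssim\CD .
\end{equation}
The second bound follows from the first and \eqref{ED}, and the third from $R_f\le R_G+Cw_\ga$. Consequently
\begin{equation}\label{G}
[G]\lesssim\CH_0+\CA .
\end{equation}

Finally, $f-\FM$ is Lipschitz and belongs to $C([0,T];L^2)$. So it tends to zero as $|x|\to\infty$, uniformly in $t\le T$ and $\xi$. The truncations of $f$ used in Sections \ref{sec3} and \ref{sec4} therefore have compact support.

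\section{Space-time estimates for the transport operator}\label{sec3}

Serre's inequality \cite{Se1,Se2} states the following. Let $\mathsf A$ be a compactly supported integrable field of symmetric positive semidefinite $4\times4$ matrices on $\R^4$, whose row-wise divergence is a finite measure. Then
\begin{equation}\label{serre}
\int_{\R^4}(\det\mathsf A)^{1/3}\le C\Big(\int_{\R^4}|\operatorname{Div}\mathsf A|\Big)^{4/3}.
\end{equation}

\begin{lemma}\label{lem.ci}
Let $I\subset[0,T]$ be a closed interval. Let $g$ be Lipschitz and compactly supported in $I\times\R^3\times\{|\xi|\le2V\}$, with $0\le g\le\la$ and $\iint g(t)\le m$ on $I$. Then
\[
\int_I\|\rho_g\|^2dt\lesssim\la^{2/3}m^{1/3}\Big(Vm+V\int_I\!\iint(\CT g)_-+\int_I\!\iint|E|g\Big).
\]
\end{lemma}

\begin{proof}
For a subinterval $I'$, consider $\mathsf A=\one_{I'}(t)\int g\,(V,\xi)\otimes(V,\xi)\,d\xi$ as a function of $(Vt,x)$. Inside $I'$ its divergence is $\int(V,\xi)\CT g\,d\xi+(0,E\rho_g)$. Including the jumps at the two endpoints,
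\[
\int|\operatorname{Div}\mathsf A|\lesssim V^2\big(m+S(I')\big),\qquad S(I')=\int_{I'}\!\iint\big(|\CT g|+V^{-1}|E|g\big).
\]
Let $\mathsf C$ be the covariance matrix of the probability density $g/\rho_g$. Then $\det\mathsf A=V^2\rho_g^4\det\mathsf C$. By Chebyshev's inequality, half of the mass of $g$ lies in an ellipsoid of volume $C(\det\mathsf C)^{1/2}$, so $\rho_g\lesssim\la(\det\mathsf C)^{1/2}$. Thus \eqref{serre} gives
\[
\int_{I'}\|\rho_g\|^2dt\lesssim\la^{2/3}V\big(m+S(I')\big)^{4/3}.
\]
Divide $I$ into at most $1+S(I)/m$ intervals with $S(I')\le m$, and sum. To conclude, note that $\iint\CT g=\frac d{dt}\iint g$, so that $\int_I\iint|\CT g|\le m+2\int_I\iint(\CT g)_-$.
\end{proof}

We first apply this to thermal velocities. Fix a smooth $0\le\chi\le1$, equal to $1$ on $|\xi|\le1$ and supported in $|\xi|\le2$. For $R\ge1$ and $0<\de\le1$, put
\[
\zeta=\zeta_{R,\de}=\chi(\xi/R)\min\big\{(|f-\FM|/\de-1)_+,\,1\big\}.
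\]

\begin{lemma}\label{lem.zeta}
With constants depending on $R$ and $\de$,
\begin{gather}
\iint\zeta\lesssim\min\{\CD,\CH_0\},\qquad \iint\big(|\CT\zeta|+|E|\zeta\big)\lesssim\CD,\label{z1}\\
\nu\int_0^T\|\rho_\zeta\|^2dt\lesssim\CH_0^{1/3}(\CH_0+\CA).\label{z2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\tilde\zeta\ge\zeta$ be the indicator of $\{|\xi|\le2R,\ |f-\FM|\ge\de\}$. On this set $|u|\ge\ka$. Hence $\iint\tilde\zeta\lesssim\CH_0$, and also
\[
\iint\tilde\zeta\lesssim\|u-\bar u\|_{2,\ga}^2+\int|\bar u|_2^6\,dx\lesssim\CD,
\]
by Sobolev's inequality and $\|\na_x\bar u\|\lesssim1$. The equation gives
\[
|\CT\zeta|+|E|\zeta\lesssim\tilde\zeta\,\big(|E|+Q^+(f,f)+R_f\big).
\]
As $\rho_{\tilde\zeta}$ is bounded, $\iint\tilde\zeta|E|\lesssim\|E\|_6(\iint\tilde\zeta)^{5/6}\lesssim\CD$. Next,
\[
\iint\tilde\zeta R_f\lesssim\iint\tilde\zeta+\iint GR_{\tilde\zeta}\lesssim\CD+\int s_0\,dx\lesssim\CD .
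\]
Finally $Q^+(f,f)\le3AR_f+Q^+(f,G)$ by \eqref{Q1}, and $\iint Q^+(f,G)=\iint GR_f\lesssim\CD$. This proves \eqref{z1}. Lemma \ref{lem.ci} with $m=C\CH_0$ gives \eqref{z2}.
\end{proof}

Take $R=1$ and $\de=\frac14\min_{|\xi|\le1}\FM$, and let $\Omega_t=\{x:\rho_\zeta(t,x)>1\}$. Outside $\Omega_t$ we have $f\ge2\de$ on at least half of the unit ball. Hence
\begin{equation}\label{hole}
R_f\ge\ka w_\ga\quad\text{for }x\notin\Omega_t,\qquad |\Omega_t|\lesssim\CD .
\end{equation}
The next lemma limits the time that particles can spend without colliding.

\begin{lemma}\label{lem.hide}
Assume $\CA\le1$. If $g\ge0$ is supported in $|\xi|\le2V$, with $V\ge1$, and $\iint g(t)\le m$, then
\[
\nu\int_0^T\!\!\iint g\lesssim V^{1/5}\nu\int_0^T\!\!\iint gR_f+m^{1/7}\Big(\nu\int_0^T\|\rho_g\|^2dt\Big)^{3/7}.
\]
\end{lemma}

\begin{proof}
By \eqref{hole}, the first term bounds the contribution of $x\notin\Omega_t$. Let $I_j=[j,j+1]\cap[0,T]$ and $d_j=\int_{I_j}\CD\,dt$, adding $\CH_0$ to $d_j$ for the last interval. Then $\nu\sum d_j\le2$. By \eqref{z1}, the mean and the variation of $\iint\zeta$ on a full interval $I_j$ are $O(d_j)$. So $\sup_{I_j}\iint\zeta\lesssim d_j$ for every $j$. Lemma \ref{lem.ci} now gives
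\[
\int_{I_j}|\Omega_t|\,dt\le\int_{I_j}\|\rho_\zeta\|^2dt\lesssim d_j^{4/3}.
\]
With $X_j=\int_{I_j}\|\rho_g\|^2dt$, it follows that
\[
\int_{I_j}\int_{\Omega_t}\rho_g\,dxdt\lesssim\min\{m,\,d_j^{2/3}X_j^{1/2}\}\le m^{1/7}d_j^{4/7}X_j^{3/7}.
\]
Multiply by $\nu$ and sum, using H\"older's inequality.
\end{proof}

\section{Estimate on nonlinear terms}\label{sec4}

\subsection{Decomposition of $G$}

Let $V\in\{1,2,4,\dots\}$ and $\la\in\{A,2A,4A,\dots\}$. Put $\chi_1=\chi$. For $V\ge2$, let $0\le\chi_V\le1$ be equal to $1$ on $V/2\le|\xi|\le V$ and supported in $V/4\le|\xi|\le2V$, with $|\na\chi_V|\lesssim1/V$. Define
\[
g=g_{\la,V}=\chi_V^3\,\varphi(f),\quad \varphi(f)=(\min\{f,2\la\}-\ell)_+,\quad
\ell=\begin{cases}2\sup_{\operatorname{supp}\chi_V}\FN,&\la=A,\\ \la,&\la\ge2A.\end{cases}
\]
The sum over $\la$ telescopes, and we obtain
\begin{equation}\label{dec}
\begin{gathered}
G\le G^\flat+\sum_{\la,V}g_{\la,V},\qquad G^\flat=\min\{G,\,3Ae^{-\vth|\xi|^2/16}\},\\
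f_\la\le\sum_{\la'\ge\la}\sum_Vg_{\la',V}\qquad(\la\ge2A).
\end{gathered}
\end{equation}
To each piece we attach the four numbers
\begin{align*}
X&=\nu\int_0^T\|\rho_g\|^2dt,& Y&=\nu\int_0^T\!\!\iint g,\\
Z&=\nu\int_0^T\!\!\int\CZ(g)\,dxdt,& \Phi&=\nu\int_0^T\!\!\iint|E|\chi_V^2\varphi(f).
\end{align*}

\subsection{Estimate on each piece}

We assume that, for some $k\ge k_0=10/3$ and $p\ge p_0=10^4$,
\begin{equation}\label{apa}
\CA\le1,\qquad \CM_k+\CL_p\le K,
\end{equation}
and we set $J=\min\{(A/\la)^p,(1+\nu V)^{-k}\}$.

\begin{lemma}\label{lem.piece}
Under \eqref{apa}, with constants depending on $K,k,p$,
\begin{gather}
X+Z\lesssim\la^{-1}(\CH_0V^{-2})^{1/100}(\CH_0+\CA),\label{pa}\\
Z\lesssim V^{-0.001}J^{1.002},\qquad \Phi\lesssim J^{0.7005},\label{pb}\\
\Phi\lesssim T^{1/3}J^{0.838},\qquad \Phi\lesssim TJ\sup_{t\le T}\|E\|_\infty .\label{pc}
\end{gather}
\end{lemma}

What matters in \eqref{pb} is that $1.002>1$ and $0.7005>1-1/k_0$.

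\begin{proof}
\noindent{\bf Step 1.} Let $\tilde g=f\one_{f>\ell}\one_{\operatorname{supp}\chi_V}$, and put
\[
m=\sup_{t\le T}\iint\tilde g,\qquad n=\nu\int_0^T\!\!\iint\tilde gR_f .
\]
We may assume $m>0$. We have $g\le\tilde g\le2G$, and $\tilde g\le2f_{\la/2}$ if $\la\ge2A$. Hence \eqref{basic}, \eqref{G} and \eqref{apa} give
\begin{equation}\label{mn}
m+n\lesssim\min\{J,\CH_0+\CA\},\quad m\lesssim\CH_0V^{-2},\quad \nu V\le J^{-3/10},\quad \la\lesssim J^{-1/p_0}.
\end{equation}
The gain term is nonnegative, so
\[
(\CT g)_-\le\nu\tilde gR_f+CV^{-1}|E|\chi_V^2\varphi(f).
\]
Lemma \ref{lem.ci} therefore gives $X\lesssim\la^{2/3}m^{1/3}\{\nu V(m+n)+\Phi\}$. Moreover $\int\chi_V^2\varphi(f)\,d\xi\le\rho_g^{2/3}\rho_{\tilde g}^{1/3}$, and
\[
\int|E|\rho_g^{2/3}\rho_{\tilde g}^{1/3}dx\le\|E\|_6\|\rho_g\|^{1/3}\|\rho_g\|_1^{1/3}m^{1/3}.
\]
By \eqref{ED} and H\"older's inequality in time,
\begin{equation}\label{Phi}
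\Phi\lesssim\CA^{1/2}X^{1/6}(mY)^{1/3}.
\end{equation}
Since $X$ is finite, we conclude that
\begin{equation}\label{X}
X\lesssim\la^{2/3}m^{1/3}\nu V(m+n)+\la^{4/5}m^{4/5}Y^{2/5}\CA^{3/5}.
\end{equation}
Also, by \eqref{Rh} and Lemma \ref{lem.hide},
\begin{equation}\label{ZY}
Z\lesssim\la^\beta X^{1-\beta}Y^\beta,\qquad Y\lesssim V^{1/5}n+m^{1/7}X^{3/7}.
\end{equation}

\medskip
\noindent{\bf Step 2.} By \eqref{s0} and \eqref{mn}, $Y\lesssim V^{1/5}\CA\lesssim m^{-1/10}\CA$ and $\nu V\lesssim m^{-3/10}$. So \eqref{X} gives $X\lesssim\la m^{1/30}(\CH_0+\CA)$. Since $(1-\beta)/30-\beta/10\ge1/50$, \eqref{ZY} gives
\[
X+Z\lesssim\la m^{1/50}(\CH_0+\CA).
\]
Now \eqref{pa} follows from $m^2\lesssim\la^{-p}\CH_0V^{-2}$.

\medskip
\noindent{\bf Step 3.} Let $\mu=\min\{J,V^{-2}\}$, so that $m\lesssim\mu$ and $V^{1/5}\le\mu^{-1/10}$. Inserting the bound on $Y$ from \eqref{ZY} in \eqref{X}, we get
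\[
X\lesssim\la\mu^{1/3}J^{7/10}+\la\mu^{19/25}J^{2/5}+\la^{4/5}\mu^{6/7}X^{6/35}.
\]
By Young's inequality the last term may be replaced by $\la\mu^{30/29}$. Since $\mu\le J\le1$ and $30/29>1/3+7/10$, the first term dominates. Therefore
\begin{equation}\label{XY}
X\lesssim\la\mu^{1/3}J^{7/10},\qquad Y\lesssim\mu^{-1/10}J+\la\mu^{2/7}J^{3/10}\lesssim\la\mu^{-1/10}J^{24/35}.
\end{equation}
It follows that $Z\lesssim\la^2\mu^{r}J^{r'}$, where
\[
r=\frac{1-\beta}3-\frac\beta{10}\ge0.3,\qquad r+r'=\frac{31}{30}-\frac{47}{105}\beta>1.003 .
\]
Use $\mu^{0.0005}\le V^{-0.001}$, bound the remaining power of $\mu$ by that of $J$, and use $\la^2\lesssim J^{-0.0002}$. This gives the first bound in \eqref{pb}. The second follows from \eqref{Phi} and \eqref{XY}, which give
\[
\Phi\lesssim\la^{1/2}J^{\frac{31}{180}+\frac3{10}+\frac8{35}},\qquad \tfrac{31}{180}+\tfrac3{10}+\tfrac8{35}>0.7007 .
\]
Using $Y\le Tm$ in \eqref{Phi} instead, we get $\Phi\lesssim T^{1/3}\la^{1/6}J^{31/180+2/3}$, where the exponent exceeds $0.8388$. Finally $\Phi\le Tm\sup_t\|E\|_\infty$. This proves \eqref{pc}.
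\end{proof}

\section{A priori estimates}\label{sec5}

\subsection{Dissipation of $(a,b,c)$}

\begin{lemma}\label{lem.mac}
If \eqref{apa} holds with $(k,p,K)=(k_0,p_0,1)$ and $\eps_0$ is small enough, then $\CA\lesssim\CH_0$.
\end{lemma}

\begin{proof}
\noindent{\bf Step 1.} High moments of $f$ are not bounded uniformly in $\nu$, so we use compactly supported test functions. For a polynomial $P(\xi)$, choose $\psi_P\in C_c^\infty(\R^3)$ such that $\psi_P-P$ is orthogonal in $L^2(\FM\,d\xi)$ to all polynomials of degree at most three. This is possible because no nonzero polynomial is orthogonal to $C_c^\infty$. Let $\tilde a,\tilde b_i,\tilde c,\Theta_{ij},L_i$ be the moments $\int\psi_P(f-\FM)\,d\xi$ for
\[
P=1,\quad \xi_i,\quad \tfrac16(|\xi|^2-3),\quad \xi_i\xi_j-\tfrac13\de_{ij}|\xi|^2,\quad \tfrac1{10}\xi_i(|\xi|^2-5).
\]
Put $e=\Sigma^{1/2}+|u|_2^2$, and let $r(t,x)$ be the integral of $|f-\FM|$ over a ball containing the supports of these $\psi_P$. By \eqref{coer}, pointwise in $(t,x)$,
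\[
(\tilde a,\tilde b,\tilde c)=(a,b,c)+O(e),\qquad \Theta,L=O(e),\qquad \na\cdot E=\tilde a+O(e).
\]
The Cauchy-Schwarz inequality gives
\[
\Big|\int\psi_PQ(f,f)\,d\xi\Big|\lesssim\Sigma^{1/2}\CZ(f)^{1/2}\lesssim\Sigma^{1/2}+\Sigma+\CZ(G).
\]
Testing \eqref{vpb} against $\psi_P$, we therefore find
\begin{gather*}
\pa_t\tilde a+\na\cdot\tilde b=\CR,\qquad \pa_t\tilde b+\na(\tilde a+2\tilde c)-E=\CR,\qquad \pa_t\tilde c+\tfrac13\na\cdot\tilde b=\CR,\\
\pa_t\Theta_{ij}+\pa_i\tilde b_j+\pa_j\tilde b_i-\tfrac23\de_{ij}\na\cdot\tilde b=\CR,\qquad \pa_tL+\na\tilde c=\CR,
\end{gather*}
where each $\CR$ has the form $\na\cdot O(e)+O(e+|E|r+\Sigma+\CZ(G))$.

\medskip
\noindent{\bf Step 2.} From $\CL_{p_0}\le1$ and \eqref{basic} we have $\|G\|_5\lesssim1$ and $\|G\|_1\lesssim\CH_0$. With \eqref{fM} and interpolation, this gives
\[
\|r\|_4\lesssim1,\qquad \|r\|_3\lesssim\CH_0^{1/6},\qquad \|r\|_{L^2+L^{3/2}}\lesssim\CH_0^{1/2}.
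\]
Let $\CK=\na\Lambda$ and $\CE=\int\Sigma\,dx+\CN$, so that $\|e\|^2\lesssim\CE$. Let $z,z'$ be any of the moments above. Since $|z|\lesssim r$,
\[
\|\CK z\|_\infty\lesssim1,\qquad |\lag\CK z,z'\rag|\lesssim\CH_0,\qquad \|\CK z\|_{H^1}=\|z\|_\sharp\lesssim\CD^{1/2}+\CE^{1/2}.
\]
Using $\||E|r\|\le\|E\|_6\|r\|_3$, we see that $\lag\CK z,\CR\rag$ is bounded by
\[
\mathrm{Err}:=C\big(\CD^{1/2}\CE^{1/2}+\CE+\CH_0^{1/6}\CD\big).
\]
So are the pairings of $\CK\na z$, $\CK E$ and $\Lambda\tilde a$ with a function that is $O(e)$. The equations of Step 1 thus yield
\begin{align*}
\frac d{dt}\lag\CK\tilde c,L\rag+\|\tilde c\|_\sharp^2&\le\mathrm{Err},\\
\frac d{dt}\sum_{i,j}\lag\CK_i\tilde b_j,\Theta_{ij}\rag+\|\tilde b\|_\sharp^2&\le\mathrm{Err},\\
\frac d{dt}\lag\CK\tilde a,\tilde b\rag+\|\tilde a\|^2&\le\|\tilde b\|_\sharp^2+2\|\tilde a\|\|\tilde c\|_\sharp+\mathrm{Err}.
\end{align*}
In the last line we used $\|\tilde a\|_\sharp^2+\|\Lambda^{1/2}\tilde a\|^2=\|\tilde a\|^2$. Note that $\CD\lesssim\|\tilde a\|^2+\|(\tilde b,\tilde c)\|_\sharp^2+\CE$. Add a small multiple of the third inequality to the first two, and absorb the terms of $\mathrm{Err}$ containing $\CD$. Multiply by $\nu$, integrate, and use \eqref{H}. The result is
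\begin{equation}\label{mac}
\CA\lesssim\CH_0+\nu\int_0^T\CN\,dt .
\end{equation}

\medskip
\noindent{\bf Step 3.} Let $h=\min\{u^2,16Ae^{-\vth|\xi|^2/16}\}$ and $s=\int w_\ga h\,d\xi$. By \eqref{dec}, $G\le u^2\le h+4\sum g_{\la,V}$. So \eqref{gauss}, \eqref{pa} and the triangle inequality give
\[
\nu\int_0^T\CN\,dt\lesssim\nu\int_0^T\!\!\int s^{5/3}dxdt+\CH_0^{1/100}(\CH_0+\CA).
\]
Let $\eta>0$. Since $h\le4|f-\FM|$, we can choose $R$ and $\de$ so that $s\le\eta+C\rho_\zeta$, with $\zeta=\zeta_{R,\de}$. Also $s\lesssim\min\{1,|u-\bar u|_{2,\ga}^2+|\bar u|_2^2\}$. Distinguishing $s\le2\eta$ from $s>2\eta$, we find
\[
s^{5/3}\le C\eta^{2/3}|u-\bar u|_{2,\ga}^2+C|\bar u|_2^{10/3}+C_\eta\rho_\zeta^2 .
\]
Here $\int|\bar u|_2^{10/3}dx\lesssim\|\bar u\|^{4/3}\|\na_x\bar u\|^2\lesssim\CH_0^{2/3}\CD$. Together with \eqref{z2}, this gives
\[
\nu\int_0^T\CN\,dt\le\big(C\eta^{2/3}+C_\eta\CH_0^{1/100}\big)(\CH_0+\CA).
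\]
Insert this in \eqref{mac}, and choose first $\eta$ and then $\eps_0$ small.
\end{proof}

\subsection{Large values and large velocities}

The next lemma does not use \eqref{apa}.

\begin{lemma}\label{lem.diff}
For $\la\ge A$, $\eta>0$ and $k>2$, the following inequalities hold in integrated form:
\begin{equation}\label{lev}
\frac d{dt}\iint f_{8\la}+\frac\nu2\iint f_{8\la}R_f\le\eta\nu\iint f_\la R_f+C_\eta\nu\int\CZ(f_\la)\,dx,
\end{equation}
\begin{multline}\label{mom}
\frac d{dt}\iint|\xi|^kG+\ka\nu\iint|\xi|^kGR_f\\
\le C\CD+C\nu\int\CZ(|\xi|^{k/2}G)\,dx+k\iint|E||\xi|^{k-1}G .
\end{multline}
The quantities $\CA$, $\CM_k$ and $\CL_p$ are finite and continuous in $T$, and they vanish at $T=0$.
\end{lemma}

\begin{proof}
\noindent{\bf Step 1.} Let $f^\la=\min\{f,\la\}$. We integrate the equation over $\{f>8\la\}$, writing
\[
Q^+(f,f)=Q^+(f,f^\la)+Q^+(f^\la,f_\la)+Q^+(f_\la,f_\la).
\]
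On that set the first term is at most $3\la R_f\le fR_f/2$, so half of the loss term absorbs it. The third has velocity integral $\CZ(f_\la)$. In the second, choose $\theta_0>0$ with $\int_{\theta\le\theta_0}B\,d\sigma\le\eta$. The part $\theta\le\theta_0$ has velocity integral at most $\eta\int f_\la R_f\,d\xi$. By \eqref{cv}, the rest is at most $C_\eta\la R_{f_\la}\le C_\eta f_\la R_{f_\la}$ on $\{f>8\la\}$. This proves \eqref{lev}.

\medskip
\noindent{\bf Step 2.} Let $F=\min\{f,\FN\}$ and $F_1=F\one_{f>\FN_0}$. Then
\begin{equation}\label{TG}
\CT G\le\nu\{Q^+(f,f)-Q^+(F,F)-GR_f\}+\nu S+C|E||\xi|F_1,
\end{equation}
where $S=\one_{f>\FN}(Q^+(F,F)-\FN R_f)_+$. We multiply by $|\xi|^k$ and integrate. By \eqref{gauss} and \eqref{s0}, the last term contributes $O(\CD)$.

Since $ff_*-FF_*=Gf_*+FG_*$ is nonnegative and symmetric in $(\xi,\xi_*)$, \eqref{pov} gives
\begin{multline*}
\int|\xi|^k\{Q^+(f,f)-Q^+(F,F)\}\,d\xi\le(1-\ka)\int|\xi|^kGR_f\,d\xi+\int GR_{|\xi|^kF}\,d\xi\\
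+C\CZ(|\xi|^{k/2}G)+C\int|\xi|^{k/2}GR_{|\xi|^{k/2}F}\,d\xi .
\end{multline*}
By Young's inequality, the last term is at most $\frac\ka2\int|\xi|^kGR_f+C\int GR_{|\xi|^kF}$. Moreover $\int GR_{|\xi|^kF}\,d\xi\lesssim s_0$.

It remains to show that $\iint|\xi|^kS\lesssim\CD$. We have $Q^+(F,F)\le Q^+(\FN,\FN)=\FN R_\FN$, so $S\lesssim F_1\le\FN$. By \eqref{hole} and \eqref{s0}, this handles both $x\in\Omega_t$ and any bounded set of velocities. Elsewhere we use
\[
Q^+(F,F)\le Q^+(\FN_0,\FN)+Q^+(\FN,\FN_0)+Q^+(F_1,F_1).
\]
The sum of the first two terms equals
\[
\FN\int|\xi-\xi_*|^\ga B\,\FN_*\big(e^{-\vth|\xi'|^2}+e^{-\vth|\xi_*'|^2}\big)d\sigma d\xi_*\lesssim w_{\ga-2}\FN,
\]
because the integral in $\sigma$ is $O(\lag\xi-\xi_*\rag^{-2})$. For $x\notin\Omega_t$ and large $|\xi|$, this is less than $\FN R_f$. Finally
\[
\int|\xi|^kQ^+(F_1,F_1)\,d\xi\le\CZ(w_kF_1)\lesssim s_0
\]
by \eqref{gauss}. This proves \eqref{mom}, once the integration in $x$ is justified.

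\medskip
\noindent{\bf Step 3.} A regular solution satisfies $|w_jG|_1\le C\rho_G^{9/10}$ and $\CZ(w_jG)\le C\rho_G$ for every $j$, where $C$ depends on the solution and is locally bounded in time. So $\CD$ and the right sides of \eqref{lev} and \eqref{mom} are locally bounded. We integrate \eqref{TG} against $|\xi|^ke^{-\lag x\rag/R}$. The flux term is $O(R^{-1/2})$, as in Lemma \ref{lem.loc}, and we let $R\to\infty$. The last assertion of the lemma follows from \eqref{lev} and \eqref{mom}, since $G(0)=0$ and only finitely many dyadic $f_\la$ are nonzero on a compact time interval.
\end{proof}

\begin{lemma}\label{lem.imp}
Assume \eqref{apa}, and suppose that $\Phi\le K'J^\tau$ for all pieces, with some $\tau>0$. If
\[
p'=1.002\,p,\qquad 2<k'<\min\{1.002\,k,\ 1+\tau k\},
\]
then $\CM_{k'}+\CL_{p'}\le C$. The constant depends on $K$, $K'$ and the exponents, but not otherwise on $\nu$ or $T$.
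\end{lemma}

\begin{proof}
For $\la\ge2A$, \eqref{dec} and \eqref{pb} give
\[
\nu\int_0^T\!\!\int\CZ(f_\la)\,dxdt\le\Big(\sum_{\la'\ge\la}\sum_VZ^{1/2}\Big)^2\lesssim\la^{-p'}.
\]
So \eqref{lev} implies $[f_{8\la}]\le3\eta[f_\la]+C_\eta\la^{-p'}$. Choose $\eta$ with $3\eta\,8^{p'}\le1/2$ and iterate, starting from $[f_\la]\le[G]\lesssim1$. This bounds $\CL_{p'}$.

Now multiply \eqref{mom}, with exponent $k'$, by $\nu^{k'}\le\nu$, and insert \eqref{dec}. By \eqref{gauss} and \eqref{s0}, the part $G^\flat$ contributes $O(\CA)$. Hence
\[
\CM_{k'}\lesssim\CA+\Big(\sum_{\la,V}(\nu V)^{k'/2}J^{0.501}\Big)^2+\sum_{\la,V}(\nu V)^{k'-1}J^\tau .
\]
For $s>0$ we have $\sum_\la J^s\lesssim(1+\nu V)^{-ks}\log(2+\nu V)$. By the choice of $k'$, the dyadic sums over $V$ converge uniformly in $\nu$.
\end{proof}

\subsection{Closing the estimates}

\begin{lemma}\label{lem.close}
If $\eps_0$ is small enough, then for all $\nu\in(0,1]$, $T<T_*$ and $p<\infty$,
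\[
\CA\le C\CH_0\le1,\qquad \CM_{k_0}\le1,\qquad \CL_p\le C_p .
\]
\end{lemma}

\begin{proof}
Suppose that $\CA+\CM_{k_0}+\CL_{p_0}\le1$. Lemma \ref{lem.mac} and \eqref{G} give $\CA+[G]\lesssim\CH_0$. By \eqref{pb}, Lemma \ref{lem.imp} applies with $\tau=0.7005$ and $k'=3.334>k_0$. Interpolation gives
\[
\CM_{k_0}\lesssim[G]^{1-k_0/k'}\CM_{k'}^{k_0/k'},\qquad \CL_{p_0}\le[G]^{1-p_0/p'}\CL_{p'}^{p_0/p'}.
\]
Thus $\CA+\CM_{k_0}+\CL_{p_0}\le C\CH_0^\ka\le1/2$. By continuity, this holds for every $T<T_*$. Repeated use of Lemma \ref{lem.imp} with $k=k_0$ then bounds each $\CL_p$.
\end{proof}

\section{Global existence}\label{sec6}

Suppose for a contradiction that $T_*<\infty$. Until that contradiction is reached, constants may depend on $\nu$, $T_*$ and $f_0$, but not on $t<T_*$.

\subsection{Moments and trajectories}

\begin{lemma}\label{lem.fin}
On $[0,T_*)$ the following are bounded: $\iint w_kG^q$ for all $k$ and $q\ge1$; $\|E\|_\infty$; and $\|\rho_f-1\|_q+\|\na E\|_q$ for $2\le q<\infty$.
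\end{lemma}

\begin{proof}
By \eqref{pc}, Lemma \ref{lem.imp} applies with $\tau=0.838$. Since $1+0.838k>k$ for $k\le6.1$, finitely many applications bound $\CM_{6.1}$. We optimize $R$ in
\[
\rho_G\le CR^{3-3/q}|G|_q+R^{-k}\int|\xi|^kG\,d\xi
\]
and take $q$ large. This shows that a bound on $\CM_k$ gives one on $\|\rho_G\|_r$ for $1\le r<1+k/3$. By \eqref{fM}, $\rho_f-1$ is then bounded in $L^2\cap L^r$ for some $r>3$, so $E$ is bounded. Now \eqref{pc} allows $\tau=1$, and Lemma \ref{lem.imp} bounds every $\CM_k$. The rest follows by interpolation and the Calder\'on-Zygmund inequality.
\end{proof}

Let $H(t,\cdot)$ be a fixed multiple of the Hardy-Littlewood maximal function of $|\na E(t,\cdot)|$, chosen so that
\[
|E(t,x)-E(t,y)|\le\big(H(t,x)+H(t,y)\big)|x-y| ;
\]
see \cite{CD}. We have $\|H\|_q\le C\|\na E\|_q$, uniformly in $q\ge2$. Put
\[
\Psi(t,x)=\sum_{r=2,4,8}|w_8G|_r^2,\qquad W(t)=1+\sup_{s\le t}\|w_4f(s)\|_\infty .
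\]
By Lemma \ref{lem.fin}, $H$ and $\Psi$ are bounded in $L^q_x$ for $4\le q<\infty$. By \eqref{Q2}, $w_8Q^+(f,f)\le C(1+\Psi)$.

A \emph{trajectory} is a solution of $\dot x=\xi$, $\dot\xi=E(t,x)$. Sets of trajectories carry Lebesgue measure in phase space, which the flow preserves. The velocity changes by a bounded amount along each trajectory. Hence, for $t_0\le t$,
\begin{equation}\label{duh}
(w_4f)(t,x(t),\xi(t))\le CW(t_0)+C\lag\xi(t)\rag^{-4}\int_{t_0}^t\Psi(s,x(s))\,ds .
\end{equation}
Call a trajectory \emph{$\de$-good} on an interval $I$ of length at most $\de$ if
\[
\de\int_IH(s,x(s))\,ds\le1/10 .
\]

\begin{lemma}\label{lem.disp}
Let $s\ne t$ lie in $I$, and fix $x\in\R^3$. Let $\Gamma$ be the set of $\xi$ for which the trajectory through $(t,x,\xi)$ is $\de$-good on $I$. Then for $\psi\ge0$,
\begin{equation}\label{disp}
\int_\Gamma\psi(x(s))\,d\xi\le8|t-s|^{-3}\int\psi\,dx .
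\end{equation}
In particular, the $\de$-good trajectories with $x(t)\in U$ and $x(s)\in U'$ have measure at most $8|t-s|^{-3}|U||U'|$.
\end{lemma}

\begin{proof}
Take $\xi_1,\xi_2\in\Gamma$. Let $z(s)$ be the difference of the two positions, and let $y=\sup_{s\in I}|z(s)|/|s-t|$. Integrating $\ddot z$ twice gives
\[
|z(s)-(s-t)(\xi_1-\xi_2)|\le|s-t|\,y/5 .
\]
So $y\le\frac54|\xi_1-\xi_2|$ and $|z(s)|\ge\frac12|s-t||\xi_1-\xi_2|$. The map $\xi\mapsto x(s)$ on $\Gamma$ thus has an inverse with Lipschitz constant $2/|t-s|$, and \eqref{disp} follows. For the last assertion, integrate over $x\in U$.
\end{proof}

\begin{lemma}\label{lem.pt}
Let $0\le t-t_0\le\de\le T_*$, $q\ge4$ and $L\ge W(t_0)$. For every $x$,
\[
\big|\{\xi:w_4f(t,x,\xi)>C_1L\}\big|\le\Big(C\de^{2-3/q}\sup_{s<T_*}\|\na E(s)\|_q\Big)^q+CL^{-4}.
\]
The constants $C$ and $C_1$ do not depend on $t_0,t,x,\de,q,L$.
\end{lemma}

\begin{proof}
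Let $\Gamma_s$ be the set of $\xi$ for which the trajectory through $(t,x,\xi)$ is $\de$-good on $[s,t]$. Minkowski's inequality and \eqref{disp} give
\[
\Big|\int_{t_0}^t\one_{\Gamma_s}H(s,x(s))\,ds\Big|_q\le8\de^{1-3/q}\sup_s\|H(s)\|_q .
\]
If $\xi\notin\Gamma_{t_0}$, the time integral on the left equals $1/(10\de)$. Chebyshev's inequality bounds the measure of these $\xi$ by the first term in the lemma. In the same way, $\int_{t_0}^t\Psi(s,x(s))\,ds$ is bounded in $L^4(\Gamma_{t_0})$. So it exceeds $L$ on a subset of $\Gamma_{t_0}$ of measure at most $CL^{-4}$. For all other $\xi$, use \eqref{duh}.
\end{proof}

\subsection{Exponential integrability}

\begin{lemma}\label{lem.exp}
There is $C$ such that $\|\na E(t)\|_q\le Cq^2$ for all $q\ge4$ and $t<T_*$.
\end{lemma}

\begin{proof}
By \eqref{duh} with $t_0=0$, we have for all large $L$ and $q\ge4$
\begin{equation}\label{poly}
\big|\{\text{trajectories on which }w_4f\text{ exceeds }L\}\big|\le C_qL^{-q}.
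\end{equation}
Let $S_\la$ be the set of trajectories on which $f$ exceeds $\la$ at some time before $T_*$. Here $\la$ is no longer dyadic. We claim that there is $\mu_0\in(0,1)$ such that
\begin{equation}\label{claim}
\la\ge20A,\quad |S_\la|\le\mu\le\mu_0\qquad\Longrightarrow\qquad|S_{2.9\la}|\le\mu^{2.9}.
\end{equation}

\medskip
\noindent{\bf Step 1.} Put $\eps=\mu^{1/1000}$. Let $S^b$ consist of the trajectories in $S_\la$ with
\[
\int_0^{T_*}\big\{H+(1+\Psi)^2\big\}(s,x(s))\,ds>1/\eps,
\]
and let $S^g=S_\la\setminus S^b$. Apply \eqref{poly} to the trajectories with $|\xi(0)|>1/\eps$, and Chebyshev's inequality to the others. This gives $|S^b|\le C_q\eps^{q-3}$ for all $q\ge4$. Hence $|S^b|\le\mu^4$ if $\mu_0$ is small. Divide $[0,T_*)$ into $O(1/\eps)$ intervals $I$ of length at most $\de=\eps/10$. Each trajectory of $S^g$ is $\de$-good on each of them.

Let $U_t^g$ be the set of $x$ for which the velocities at $(t,x)$ of trajectories in $S^g$ have measure greater than $\eps^8$. Define $U_t^b$ in the same way, and put $U_t=U_t^g\cup U_t^b$. Then $|U_t^b|\le\eps^{-8}\mu^4\le\mu^2$. For $x\notin U_t$, the velocity support of $f_\la$ has measure at most $2\eps^8$. So \eqref{Q1} and H\"older's inequality give
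\[
Q^+(f,f_\la)\le C(1+\Psi)(\eps+\one_{U_t}).
\]
Also by \eqref{Q1},
\[
\CT f\le\nu R_f(2^{3/2}\la-f)+Q^+(f,f_\la).
\]
Since $2.9\la\ge2^{3/2}\la+1$, each trajectory in $S'=S_{2.9\la}\cap S^g$ satisfies
\[
1\le\int_0^{T_*}Q^+(f,f_\la)\,ds\le C\eps^{1/2}+C\eps^{-1/2}\big|\{t:x(t)\in U_t\}\big|^{1/2}.
\]
It therefore spends a time at least $\ka\eps$ in the sets $U_t$.

\medskip
\noindent{\bf Step 2.} We show that $U_t$ is small for most $t$. Put
\[
\omega=(\eps^{-14}\mu)^{3/2},\qquad h=(20\omega\eps^{-8})^{1/3},
\]
and call $t$ exceptional if $|U_t^g|>\omega$. Take exceptional times $t_1<\dots<t_N$ in one interval $I$, separated by at least $h$. Choose a subset of each $U^g_{t_i}$ of measure $\omega$. Let $A_i$ be the set of trajectories of $S^g$ that lie over this subset at time $t_i$. Then $|A_i|\ge\eps^8\omega$, and $|A_i\cap A_j|\le8\omega^2(|i-j|h)^{-3}$ by Lemma \ref{lem.disp}. Hence
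\[
\mu\ge\sum_i|A_i|-\sum_{i<j}|A_i\cap A_j|\ge\tfrac12N\eps^8\omega .
\]
For a maximal such family, the exceptional times in $I$ have measure at most
\[
2Nh\le C\mu\eps^{-32/3}\omega^{-2/3}=C\eps^{10/3}.
\]
Their total measure in $[0,T_*)$ is thus $O(\eps^{7/3})$. At all other times $|U_t|\le2\omega$.

\medskip
\noindent{\bf Step 3.} By the first two steps, each trajectory of $S'$ lies in $U_t$ for a set of nonexceptional times of measure at least $\eps^3$ within a single interval $I$. The pairs $(t,s)$ of such times with $|t-s|\ge\eps^3/4$ have measure at least $\eps^6/2$. Integrating over trajectories and using Lemma \ref{lem.disp}, we get $\eps^6|S'|\le C\eps^{-9}\omega^2$. Therefore
\[
|S_{2.9\la}|\le C\eps^{-57}\mu^3+\mu^4\le\mu^{2.9}
\]
if $\mu_0$ is small. This proves \eqref{claim}.

\medskip
\noindent{\bf Step 4.} By \eqref{poly}, $|S_{\la_0}|\le\mu_0$ for some $\la_0\ge20A$. Iterating \eqref{claim} gives $|S_\la|\le e^{-\ka\la}$ for $\la\ge\la_0$. Hence $\|f\one_{f>\la_0}\|_q\le Cq$.

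Now apply Lemma \ref{lem.pt} with $t_0=0$, $\de=T_*$, $L=W(0)$ and exponent $4$. At every $(t,x)$, it gives $w_4f\le C$ outside a set of velocities of measure at most $C$. So
\[
\rho_f\le C+C|f\one_{f>\la_0}|_q
\]
uniformly in $q\ge4$. Since $\rho_f-1$ is bounded in $L^2$, we obtain $\|\rho_f-1\|_q\le Cq$. The Calder\'on-Zygmund constant is $O(q)$, and the lemma follows.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm}]
If $T_*<\infty$, the continuous nondecreasing function $W$ is unbounded, by Lemma \ref{lem.loc}. Take $t_0$ with $W_0=W(t_0)$ large, and put $q=4\log W_0$ and $\de=\ka_0/q$. If the constant $\ka_0$ is small, Lemma \ref{lem.exp} makes the first term in Lemma \ref{lem.pt} at most $e^{-q}=W_0^{-4}$. For $t_0\le t\le t_0+\de$, $t<T_*$, we can thus write $f=f^g+f^b$ with nonnegative terms. Here $w_4f^g\le C_1W_0$, and at each $(t,x)$ the velocity support of $f^b$ has measure at most $CW_0^{-4}$. In particular
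\[
|w_4f^b|_\star+R_{f^b}\le CW(t)/W_0 .
\]
Apply \eqref{Q2} to $Q^+(f^g,f^g)$, $Q^+(f,f^b)$ and $Q^+(f^b,f)$. For some $C_2\ge1$, this gives
\[
\CT(w_4f)\le Cw_4f+\nu R_f(C_2W_0-w_4f)+CW(t)^2/W_0 .
\]
Integration along trajectories yields
\[
W(t)\le1+e^{C\de}\big(C_2W_0+C\de\,W(t)^2/W_0\big).
\]
When $W_0$ is large, $\de$ is small, and by continuity $W(t)<2C_2W_0$ on this interval. So for large $n$, the function $W$ needs a time at least $\ka/n$ to pass from $(2C_2)^n$ to $(2C_2)^{n+1}$. The harmonic series diverges, which contradicts $T_*<\infty$. The solution is therefore global.

We return to constants independent of $\nu$ and $f_0$. Lemma \ref{lem.close} holds for every $T$, and with \eqref{ED} it gives \eqref{thm2}. It also gives $\|G\|_r\le C_r$ for all $1\le r<\infty$. Hence
\[
\iint G^q\le\Big(\iint G\Big)^{1/2}\Big(\iint G^{2q-1}\Big)^{1/2}\le C_q\CH_0^{1/2},
\]
and \eqref{thm1} follows from \eqref{fM} and \eqref{basic}.

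Finally, $\CD\in L^1(0,\infty)$. By \eqref{z1}, the function $\iint\zeta_{R,\de}$ and its derivative are integrable in time, so it tends to zero for all $R$ and $\de$. For given $\de$ and large $R$, the set $\{|\xi|>R,\ |f-\FM|>2\de\}$ has measure at most $C/(\de R^2)$, by \eqref{basic} and \eqref{fM}. Thus $f(t)-\FM\to0$ in measure. Together with \eqref{thm1}, this gives convergence in $L^q$ for $2<q<\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADVW} R. Alexandre, L. Desvillettes, C. Villani and B. Wennberg, Entropy dissipation and long-range interactions, \emph{Arch. Ration. Mech. Anal.} {\bf 152} (2000), 327--355.

\bibitem{Be} J. Bedrossian, Suppression of plasma echoes and Landau damping in Sobolev spaces by weak collisions in a Vlasov-Fokker-Planck equation, \emph{Ann. PDE} {\bf 3} (2017).

\bibitem{BZZ} J. Bedrossian, W. Zhao and R. Zi, Landau damping and the long-time collisionless limit of the Vlasov-Poisson-Landau equation, arXiv:2508.17420.

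\bibitem{CP} F. Castella and B. Perthame, Estimations de Strichartz pour les \'equations de transport cin\'etique, \emph{C. R. Acad. Sci. Paris S\'er. I} {\bf 322} (1996), 535--540.

\bibitem{CLN} S. Chaturvedi, J. Luk and T. T. Nguyen, The Vlasov-Poisson-Landau system in the weakly collisional regime, \emph{J. Amer. Math. Soc.} {\bf 36} (2023), 1103--1189.

\bibitem{CD} G. Crippa and C. De Lellis, Estimates and regularity results for the DiPerna-Lions flow, \emph{J. Reine Angew. Math.} {\bf 616} (2008), 15--46.

\bibitem{DHWY} R.-J. Duan, F.-M. Huang, Y. Wang and T. Yang, Global well-posedness of the Boltzmann equation with large amplitude initial data, \emph{Arch. Ration. Mech. Anal.} {\bf 225} (2017), 375--424.

\bibitem{DS} R.-J. Duan and R. M. Strain, Optimal time decay of the Vlasov-Poisson-Boltzmann system in $\R^3$, \emph{Arch. Ration. Mech. Anal.} {\bf 199} (2011), 291--328.

\bibitem{DYZ1} R.-J. Duan, T. Yang and H.-J. Zhao, The Vlasov-Poisson-Boltzmann system in the whole space: the hard potential case, \emph{J. Differential Equations} {\bf 252} (2012), 6356--6386.

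\bibitem{DYZ2} R.-J. Duan, T. Yang and H.-J. Zhao, The Vlasov-Poisson-Boltzmann system for soft potentials, \emph{Math. Models Methods Appl. Sci.} {\bf 23} (2013), 979--1028; arXiv:1112.1453.

\bibitem{GPV} I. M. Gamba, V. Panferov and C. Villani, Upper Maxwellian bounds for the spatially homogeneous Boltzmann equation, \emph{Arch. Ration. Mech. Anal.} {\bf 194} (2009), 253--282.

\bibitem{GSR} F. Golse and L. Saint-Raymond, The incompressible Navier-Stokes limit of the Boltzmann equation for hard cutoff potentials, \emph{J. Math. Pures Appl.} {\bf 91} (2009), 508--552.

\bibitem{Guo} Y. Guo, The Vlasov-Poisson-Boltzmann system near Maxwellians, \emph{Comm. Pure Appl. Math.} {\bf 55} (2002), 1104--1135.

\bibitem{Guo-s} Y. Guo, Classical solutions to the Boltzmann equation for molecules with an angular cutoff, \emph{Arch. Ration. Mech. Anal.} {\bf 169} (2003), 305--353.

\bibitem{IPWW} A. D. Ionescu, B. Pausader, X. Wang and K. Widmayer, Nonlinear Landau damping for the Vlasov-Poisson system in $\R^3$: the Poisson equilibrium, \emph{Ann. PDE} {\bf 10} (2024), Paper No. 2.

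\bibitem{JWX} Z. Jiang, Y. Wang and H. Xiong, Global well-posedness of Vlasov-Poisson-Boltzmann equations with neutral initial data and small relative entropy, arXiv:2502.08516.

\bibitem{Ka} S. Kawashima, The Boltzmann equation and thirteen moments, \emph{Japan J. Appl. Math.} {\bf 7} (1990), 301--320.

\bibitem{LLXZ} Y. Lei, S. Liu, Q. Xiao and H.-J. Zhao, The non-cutoff Vlasov-Poisson-Boltzmann system with weak collisions, arXiv:2510.03835.

\bibitem{Luo} Y. Luo, Eventual collisional relaxation after large echo-driven amplification in a weakly collisional Vlasov-Poisson-Fokker-Planck system, arXiv:2611.16761.

\bibitem{Mi} E. Miot, A uniqueness criterion for unbounded solutions to the Vlasov-Poisson system, \emph{Comm. Math. Phys.} {\bf 346} (2016), 469--482.

\bibitem{LD} Nonlinear Landau damping near a Maxwellian for the Vlasov-Poisson system in $\R^3$, preprint, arXiv:2612.46605.

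\bibitem{Se1} D. Serre, Divergence-free positive symmetric tensors and fluid dynamics, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 35} (2018), 1209--1234.

\bibitem{Se2} D. Serre, Compensated integrability. Applications to the Vlasov-Poisson equation and other models of mathematical physics, \emph{J. Math. Pures Appl.} {\bf 127} (2019), 67--88.

\bibitem{Wa} Z. Wang, A critical density estimate for the Vlasov-Poisson system: energy conservation and moment propagation, arXiv:2607.26840.

\bibitem{XXZ} Q. Xiao, L. Xiong and H.-J. Zhao, The Vlasov-Poisson-Boltzmann system for the whole range of cutoff soft potentials, \emph{J. Funct. Anal.} {\bf 272} (2017), 166--226.

\bibitem{YZ} T. Yang and H.-J. Zhao, Global existence of classical solutions to the Vlasov-Poisson-Boltzmann system, \emph{Comm. Math. Phys.} {\bf 268} (2006), 569--605.

\bibitem{ZZ} W. Zhao and R. Zi, Stability of plasma echo growth and the sharp Sobolev stability threshold for the Vlasov-Poisson-Landau equation, arXiv:2611.20080.

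\end{thebibliography}

\end{document}
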